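\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newterm}{\textsf}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}

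\title[Landau--Ginzburg Orbifolds of Central Charge Two]{Geometric Models for Landau--Ginzburg Orbifolds of Central Charge Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
We show that the category of matrix factorizations of an abelian Landau--Ginzburg orbifold of central charge two is the derived category of a twisted K3 or abelian surface, with one exception: the Kuznetsov component of a cubic fourfold. This answers a question of Bertini--Denisi--Fatighenti--Grossi on weighted Fano fourfolds. For a cubic fourfold with any nontrivial cyclic group of symplectic automorphisms, we show that the equivariant Kuznetsov component is the derived category of an untwisted surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $W\in\CC[x_1,\ldots,x_n]$ be quasihomogeneous of degree $1$ for positive rational weights $q=(q_1,\ldots,q_n)$, and assume that the origin is its unique critical point. For $r\in\Q^n$, write $\ee(r)$ for the diagonal matrix with entries $e^{2\pi i r_j}$, and set $J:=\ee(q)$. In this paper, a \newterm{Landau--Ginzburg orbifold} is a pair $(W,G)$, where $G$ is a finite group of diagonal matrices such that:
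\begin{enumerate}
\item $G$ preserves $W$;
\item $G$ contains $J$; and
\item $G$ is contained in $\SL_n$.
\end{enumerate}
We call it \newterm{reduced} if the Hessian of $W$ at the origin has rank at most one. Its \newterm{central charge} is
\[
\hat c:=\sum_{j=1}^n(1-2q_j).
\]
Let $\Gamma\subseteq\gm^n$ be generated by $G$ and the one-dimensional torus defined by $q$. The category of $\Gamma$-equivariant matrix factorizations
\[
\D(W,G):=\D[\A^n,\Gamma,W]
\]
is Calabi--Yau of dimension $\hat c$.

When $\hat c=2$, this construction gives many Calabi--Yau categories of dimension two. For $n=4$, Orlov's theorem \cite{Orl09} identifies them with derived categories of surfaces. When $W$ is a cubic form in six variables and $G=\langle J\rangle$, one obtains the Kuznetsov component of a cubic fourfold \cite{Kuz10}. For a very general cubic this is a noncommutative K3 surface: it is not the derived category of any surface, even with a Brauer twist \cite{Huy17}. Few families of noncommutative K3 surfaces are known (see \cite{Kuz19, MS19}), and one would like to know whether other weights or other groups give more.

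The question has been raised explicitly for weighted fourfolds. Laza, Pearlstein and Zhang \cite{LPZ18} listed the weighted Fermat fourfolds of K3 type. Besides the cubic, just two families on their list do not come from a surface by adding two squares, namely
\begin{equation}\label{eq: two families}
X_6\subset\PP(1,2,2,2,2,3)\quad\text{and}\quad X_{12}\subset\PP(3,3,4,4,4,6).
\end{equation}
Bertini, Denisi, Fatighenti and Grossi ask whether the associated categories are commutative \cite[\S5]{BDFG25}.

Several special cases are understood. Kuznetsov \cite{Kuz10} treated Pfaffian cubics and cubics containing a plane. Thom--Sebastiani sums are handled in \cite{BFK14}. Favero and Kelly \cite{FK18} gave toric criteria for a category of factorizations to be geometric, and Borisov and Li \cite{BL18} related toric models to sheaves of Clifford algebras. For cubic fourfolds with symplectic automorphisms, Hu \cite{Hu23} treated one type of action of $\Z/3$, and Flapan, Frei and Marquand \cite{FFM25} treated involutions. Beckmann and Oberdieck \cite{BO22} studied the analogous problem for group actions on derived categories of K3 surfaces, using fixed loci in moduli spaces.

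We settle the question for all weights, all diagonal groups, and every member of each family.

\begin{theorem}\label{main}
Let $(W,G)$ be a reduced Landau--Ginzburg orbifold of central charge two. Unless $W$ is a cubic form in six variables and $G=\langle J\rangle$, there is an equivalence
\[
\D(W,G)\cong\Db(S,\alpha),
\]
where $S$ is a projective K3 or abelian surface and $\alpha\in\operatorname{Br}(S)$. If $W$ is a cubic form and $G\neq\langle J\rangle$, then one can take $\alpha=0$.
\end{theorem}

\begin{corollary}\label{cor: weighted}
The Kuznetsov component of a quasi-smooth $X_{12}$ as in \eqref{eq: two families} is the derived category of a product of two elliptic curves. That of a quasi-smooth $X_6$ is the derived category of a twisted K3 surface. It is also equivalent to the Kuznetsov component of a smooth cubic fourfold with an Eckardt point.
\end{corollary}

\begin{corollary}\label{cor: cubic}
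Let $X$ be a smooth cubic fourfold and let $H$ be a nontrivial cyclic group of symplectic automorphisms of $X$. Then the $H$-equivariant Kuznetsov component of $X$ is the derived category of a projective K3 or abelian surface.
\end{corollary}

The proof adjoins one or two variables to $W$, varies the resulting GIT quotient, and removes loci that contain no critical points. Equivalences of this kind appear in \cite{FK18} and, under the name of cleaves, in the work of Favero, Kaplan and Kelly on invertible polynomials \cite{FKK23}. Our main task is to show that, in central charge two, suitable new variables always exist. They lead either to a complete intersection in a toric stack or to a family of quadratic forms over a toric surface.

\begin{remark}
Since every smooth cubic fourfold deforms to a Pfaffian one, Theorem~\ref{main} shows that each of these categories is a deformation of the derived category of a twisted K3 or abelian surface.
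\end{remark}

\begin{remark}
Reducedness is the usual normalization, as a summand $uv$ of $W$ can be removed by Kn\"orrer periodicity. If $\Gamma$ then fails to act faithfully, the category is a direct sum of copies of the one for the faithful quotient. When $G=\langle J\rangle$, this process always ends with a reduced pair. So the theorem determines the Kuznetsov component of every quasi-smooth weighted fourfold hypersurface whose weights add up to twice its degree. We do not treat nonabelian groups, nor sums of several squares on which $G$ acts by different characters.
\end{remark}

\section{Background}

\subsection{Factorization categories}

For a diagonalizable group $\Gamma$ acting on a smooth variety $X$, and a function $W$ that is semi-invariant with character $\chi$, we write $\D[X,\Gamma,W]$ for the absolute derived category of coherent equivariant factorizations \cite{BFK14, BFK19}. Twisting by $\chi$ is isomorphic to the shift $[2]$. We use the following facts.

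\begin{proposition}\label{prop: standard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Restriction to an invariant open set containing the critical locus of $W$ is an equivalence \cite{Orl04, FK18}.
\item If $u,v$ are semi-invariant coordinates and $uv$ has character $\chi$, then $\D[X\times\A^2,\Gamma,W+uv]\cong\D[X,\Gamma,W]$ \cite{Hir17}.
\item Let a diagonalizable group $H$ act on $X$, and let $f_1,\ldots,f_k$ be semi-invariant functions cutting out a smooth subscheme $Z$ of codimension $k$. Let $H$ act on $\A^k$ so that $\sum p_jf_j$ is invariant, and let $\gm$ scale $\A^k$. Then \cite{Isi13, Shi12, Hir17}
\[
\D\Big[X\times\A^k,H\times\gm,\sum p_jf_j\Big]\cong\Db([Z/H]).
\]
\item Let $E$ be an $H$-equivariant vector bundle on $X$ with an invariant quadratic form $Q$ that is nonzero on each fiber. Let $\gm$ scale the fibers, and let $\Cl_0$ be the sheaf of even Clifford algebras. Then \cite{Kuz08, BDFIK18, BL18}
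\[
\D[E,H\times\gm,Q]\cong\Db([X/H],\Cl_0).
\]
\end{enumerate}
\end{proposition}

In (d), the functor is given by the factorization $\Cl_1\rightleftarrows\Cl_0$ whose maps are Clifford multiplication by the tautological vector. This kernel is canonical, so the equivariant statement follows from the one over $X$.

Now let $(W,G)$ be a Landau--Ginzburg orbifold, and let $\chi$ be the character by which $\Gamma$ acts on $W$. Since $J\in\SL_n$, the number $h:=\sum q_j$ is an integer. We have
\begin{equation}\label{eq: CY}
\ker\chi=G,\qquad \det=\chi^h \text{ on }\Gamma,\qquad \hat c=n-2h.
\end{equation}
The Serre functor of $\D(W,G)$ is the twist by $\det^{-1}$ followed by $[n]$ (see \cite{FK18}). By \eqref{eq: CY}, it is $[\hat c]$.

\subsection{Weights}

Let $\m$ denote the ideal generated by the variables. Suppose that $(W,G)$ is reduced. If the quadratic part of $W$ is nonzero, then it is the square of a semi-invariant linear form, which we may take to be a coordinate $z$. After completing the square, we have
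\begin{equation}\label{eq: normal form}
W=W'\quad\text{or}\quad W=z^2+W',
\end{equation}
where $W'\in\m^3$ does not involve $z$. Let $n'$ be the number of variables of $W'$. The following observation is standard; compare \cite{KS92}.

\begin{lemma}\label{lem: pointer}
If $m$ of the variables of $W'$ have weight $u$, then at least $m$ of them have weights of the form $1-ku$ with $k\geq2$ an integer. In particular, they all have weight less than $\frac12$.
\end{lemma}

\begin{proof}
Restrict the partial derivatives of $W'$ to the $m$-dimensional coordinate subspace of weight $u$. If the restriction of $\partial_jW'$ is nonzero, it is a form of degree $k\geq2$ with $ku+q_j=1$. The restrictions have no common zero but the origin, so at least $m$ of them are nonzero.
\end{proof}

\begin{lemma}\label{lem: weights}
Let $(W,G)$ be reduced with $\hat c=2$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
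\item $n=4$.
\item $n=6$ and $W$ is a cubic form.
\item $n=6$, $W=z^2+W'$, and two variables of $W'$ have weight greater than $\frac13$.
\item $n=6$, $W=z^2+W'$, and the weights of $W'$ are $a_1/d,\ldots,a_5/d$ with $(a_1,\ldots,a_5;d)$ in one of the following lists:
\begin{align*}
\mathrm{(I)}\quad &(1,2,2,2,2;6),\ (8,2,5,6,6;18),\ (7,4,4,6,6;18),\\
&(11,8,6,10,10;30),\ (12,6,8,9,10;30),\\
&(20,14,12,17,18;54);\\
\mathrm{(II)}\quad &(3,3,4,4,4;12),\ (9,6,5,8,8;24),\\
&(14,8,9,11,12;36),\ (18,12,11,15,16;48);\\
\mathrm{(III)}\quad &(5,2,3,4,4;12).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For each variable of $W'$, put $\delta_i:=\frac13-q_i$. The condition $\hat c=2$ says that $\sum\delta_i=1-n'/6$. Call a variable \emph{heavy} if $\delta_i=-\epsilon<0$. For a heavy weight only $k=2$ is possible in Lemma~\ref{lem: pointer}. Hence we can assign distinct \emph{partners} to the heavy variables, the partner having $\delta=2\epsilon$. Call the remaining variables \emph{free}. They have $\delta_i\geq0$, and
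\[
1-\frac{n'}6=\sum_{\text{heavy}}\epsilon+\sum_{\text{free}}\delta_i.
\]
Thus $n'\leq6$, and $n'=6$ gives (b). Also $n'\geq3$, and $n$ is even by \eqref{eq: CY}. So $n'\leq4$ gives (a).

Let $n'=5$, so that $W=z^2+W'$. Two heavy variables give (c), so assume there is at most one. By Lemma~\ref{lem: pointer}, for each $i$ there are $k\geq2$ and $s$ with $kq_i+q_s=1$, that is,
\begin{equation}\label{eq: pointer}
k\delta_i+\delta_s=\frac{k-2}3.
\end{equation}
If $k\geq3$, then $3q_i+q_s\leq1$, so
\begin{equation}\label{eq: pointer bound}
3\delta_i+\delta_s\geq\tfrac13.
\end{equation}

Suppose no variable is heavy, and let $\delta_i>0$. Then $k\geq3$. Either $s=i$ or $\delta_s\leq\frac16-\delta_i$, and in both cases \eqref{eq: pointer bound} gives $\delta_i\geq\frac1{12}$. As $\sum\delta_i=\frac16$, we obtain the first entry of (I) or of (II).

Suppose one variable is heavy, of weight $\frac13+\epsilon$. Then $0<\epsilon<\frac16$, and the numbers $\delta_i$ of the three free variables add up to $\eta:=\frac16-\epsilon$. We claim that if $i$ is free and \eqref{eq: pointer} has a solution with $k\geq3$, then $\delta_i>\eta/2$. Indeed, \eqref{eq: pointer bound} gives
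\begin{itemize}
\item $3\delta_i\geq2\eta$ if $s$ is the partner;
\item $2\delta_i\geq\frac13-\eta>\eta$ if $s$ is another free variable;
\item $\delta_i\geq\frac1{12}>\eta/2$ if $s=i$ or $s$ is heavy.
\end{itemize}
Therefore, if $i$ is free and $0<\delta_i\leq\eta/2$, then $k=2$, the index $s$ is the heavy variable, and $\delta_i=\epsilon/2$. By Lemma~\ref{lem: pointer} there is at most one such $i$. It follows that exactly one free variable has $\delta_i>\eta/2$. Listing the heavy variable, its partner, and that free variable first, we have
\[
\delta=\left(-\epsilon,\,2\epsilon,\,\tfrac16-\epsilon,\,0,\,0\right)
\]
or
\[
\delta=\left(-\epsilon,\,2\epsilon,\,\tfrac16-\tfrac{3\epsilon}2,\,\tfrac\epsilon2,\,0\right)\ \text{ with }\epsilon<\tfrac1{12}.
\]

We solve \eqref{eq: pointer} for $i=3$. In the first case it reads $\delta_s=\frac{k-4}6+k\epsilon$. The solutions are
\[
\epsilon=\tfrac19\ (k=2),\qquad \epsilon=\tfrac1{12},\tfrac1{18},\tfrac1{24}\ (k=3),\qquad\epsilon=\tfrac1{30}\ (k=4).
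\]
In the second case it reads $\delta_s=\frac{k-4}6+\frac{3k\epsilon}2$. The solutions are
\[
\epsilon=\tfrac1{15},\tfrac1{18},\tfrac1{24},\tfrac1{27},\tfrac1{33}\ (k=3),\qquad\epsilon=\tfrac1{45}\ (k=4).
\]
The values $\frac1{33}$ and $\frac1{45}$ give $(24,18,14,21,22;66)$ and $(32,26,18,29,30;90)$. Both violate Lemma~\ref{lem: pointer} at the second weight. The other nine values give the remaining entries of the lists.
\end{proof}

\subsection{From stacks to surfaces}

\begin{lemma}\label{lem: indecomposable}
If $(W,G)$ is reduced, then $\D(W,G)$ is nonzero and indecomposable.
\end{lemma}

\begin{proof}
Let $\kappa$ be the Koszul factorization of the residue field at the origin. Its twists $\kappa(\psi)$ by characters of $\Gamma$ generate the category up to summands \cite{BFK14}. Let $\chi_j$ be the character of $x_j$. Since $W\in\m^2$, the differential of $\kappa$ vanishes at the origin. Hence $\Hom(\kappa,\kappa(\psi)[i])$ has a basis indexed by the subsets $I\subseteq\{1,\ldots,n\}$ with
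\[
|I|\equiv i \pmod 2\quad\text{and}\quad \psi\prod_{j\in I}\chi_j=\chi^{(|I|-i)/2}.
\]
For $\psi=1$ and $i=0$, this requires $|I|$ even and $\sum_{j\in I}q_j=|I|/2$. By \eqref{eq: normal form} and Lemma~\ref{lem: pointer}, only $I=\emptyset$ qualifies. So each $\kappa(\psi)$ has endomorphism ring $\CC$. Singletons give $\Hom(\kappa,\kappa(\chi_j^{-1})[1])\neq0$. The $\chi_j$ generate the character group, so all twists of $\kappa$ lie in the same summand of any orthogonal decomposition.
\end{proof}

\begin{lemma}\label{lem: McKay}
Let $(W,G)$ be reduced with $\hat c=2$. Suppose that $\D(W,G)\cong\Db(\mathcal S,\beta)$, where $\mathcal S$ is a smooth proper two-dimensional Deligne--Mumford stack with projective coarse space and $\beta$ is a Brauer class. Assume that either $\mathcal S$ has trivial generic stabilizers, or $\beta=0$ and $\mathcal S$ is a quotient by a diagonalizable group. Then
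\[
\D(W,G)\cong\Db(S,\alpha)
\]
for a projective K3 or abelian surface $S$, with $\alpha=0$ if $\beta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: indecomposable}, $\mathcal S$ is connected. In the second case the characters of the generic stabilizer decompose the category, so this stabilizer is again trivial. The Serre functor is $[2]$, so $\omega_{\mathcal S}$ is trivial. Thus the stabilizers are finite subgroups of $\SL_2$, and the minimal resolution $S$ of the coarse space $\bar S$ is a K3 or abelian surface.

Let $\pi:\mathcal S\to\bar S$ be the natural map. The sheaf $R^1\pi_*\gm$ has finite support. Moreover $R^2\pi_*\gm=0$, because finite subgroups of $\SL_2$ have trivial Schur multiplier. By the Leray spectral sequence, $\beta$ is pulled back from $H^2(\bar S,\gm)$. Let $\alpha$ be the pullback of such a class to $S$. The derived McKay correspondence \cite{BKR01}, in its global and twisted form \cite{CT08}, gives $\Db(\mathcal S,\beta)\cong\Db(S,\alpha)$.
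\end{proof}

\subsection{Adjoining variables}\label{subsec: adjoining}

Let $(W,G)$ be a Landau--Ginzburg orbifold and write $W=\sum c_mx^m$. We call $r\cdot m$ the \emph{$r$-degree} of $x^m$.

\begin{definition}
A vector $r\in\Q^n$ is \newterm{admissible} if $\ee(r)\in G$, its entries add up to $1$, and every monomial of $W$ has nonnegative $r$-degree.
\end{definition}

These degrees are then integers. The entries of $r$ may be negative. Given admissible vectors $r^1,\ldots,r^k$, set
\[
\tW:=\sum c_m\,x^m\,p_1^{r^1\cdot m}\cdots p_k^{r^k\cdot m}.
\]
Let $T\subseteq\gm^{n+k}$ be the torus whose Lie algebra is spanned by the vectors $(r^j,-e_j)$, where $e_1,\ldots,e_k$ is the standard basis. Let $\tG:=\Gamma\cdot T$, where $\Gamma$ acts trivially on the $p_j$. The torus $T$ preserves $\tW$ and lies in $\SL_{n+k}$. So $\chi$ extends to $\tG$, and $\det=\chi^h$ still holds.

For a rational character $\theta$ of $T$, a point of $\A^{n+k}$ is \emph{$\theta$-semistable} if $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. Let $U_\theta$ be the set of such points. We call $\theta$ \emph{generic} if $T$ acts on $U_\theta$ with finite stabilizers. As $T\subseteq\SL_{n+k}$, crossing a wall does not change the category of factorizations.

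\begin{theorem}[\cite{HW12, HL15, BFK19}]\label{thm: VGIT}
Up to equivalence, $\D[U_\theta,\tG,\tW]$ is the same for all generic $\theta$.
\end{theorem}

For $k=1$ there are two such open sets. We write $U_+$, respectively $U_-$, for the locus where some coordinate of positive, respectively negative, weight is nonzero.

\begin{lemma}\label{lem: slice}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item We have $\D[\{p_1\cdots p_k\neq0\},\tG,\tW]\cong\D(W,G)$.
\item Suppose $T$ acts simply transitively on the nonzero values of some $k$ coordinates $t_1,\ldots,t_k$. Let $W^\flat$ be obtained from $\tW$ by setting all $t_j=1$. Let $q^\flat$ be the vector in $(q,0)+\operatorname{Lie}T$ whose entries at the $t_j$ vanish. Assume that its other entries are positive and that the origin is the unique critical point of $W^\flat$. Then
\[
\D[\{t_1\cdots t_k\neq0\},\tG,\tW]\cong\D(W^\flat,G^\flat),
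\]
where $(W^\flat,G^\flat)$ is a Landau--Ginzburg orbifold with weights $q^\flat$ and the same central charge, and $G^\flat\cong G/\langle\ee(r^1),\ldots,\ee(r^k)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the quotient of the open set by $\tG$ is the quotient of a slice by its stabilizer. The subgroup of $T$ fixing all $p_j$ is generated by the elements $\ee(r^j)\in G$. So the stabilizer of the slice $p_1=\cdots=p_k=1$ is $\Gamma$, which gives (a). In (b), the stabilizer of the slice is isomorphic to $\tG/T=\Gamma/\langle\ee(r^1),\ldots,\ee(r^k)\rangle$. It acts faithfully on the slice, its Lie algebra is spanned by $q^\flat$, and it satisfies $\det=\chi^h$. Take $G^\flat$ to be the kernel of $\chi$ on it.
\end{proof}

\section{Existence of Geometric Models}

Throughout this section, $(W,G)$ is reduced of central charge two and has the form \eqref{eq: normal form}. We call $(W,G)$ \newterm{geometric} if $\D(W,G)\cong\Db(S)$ for a projective K3 or abelian surface $S$. We call it \newterm{twisted geometric} if the same holds with a Brauer class.

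\subsection{Warm-up: Four Variables}\label{subsec: four}

This case is Orlov's theorem \cite{Orl09}, and we recall it in the notation of \S\ref{subsec: adjoining}. If $n=4$, then $h=1$ and $r=q$ is admissible. We have $\tW=pW$, with $U_-=\{p\neq0\}$ and $U_+=\{x\neq0\}$. Lemma~\ref{lem: slice}(a), Theorem~\ref{thm: VGIT} and Proposition~\ref{prop: standard}(c) give
\[
\D(W,G)\cong\D[U_-,\tG,\tW]\cong\D[U_+,\tG,\tW]\cong\Db\big([(Z(W)\setminus0)/\Gamma]\big).
\]
By Lemma~\ref{lem: McKay}, $(W,G)$ is geometric. From now on $n=6$ and $h=2$.

\subsection{Complete Intersections}

\begin{definition}\label{def: splitting}
A vector $r\in\Q^6$ is a \newterm{splitting} of $(W,G)$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\ee(r)\in G$, $\sum r_i=1$, and $r_i\neq q_i/2$ for all $i$.
\item Let $x_+$ denote the variables with $r_i>q_i/2$, and $x_-$ the others. Then $W=W_1+W_2$, where $W_1\in(x_+)^2$ has $r$-degree $1$ and $W_2\in(x_-)^2$ has $r$-degree $0$.
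\end{enumerate}
\end{definition}

\begin{proposition}\label{prop: splitting}
If $(W,G)$ has a splitting, then it is geometric.
\end{proposition}

\begin{proof}
The vectors $r^1=r$ and $r^2=q-r$ are admissible, and
\[
\tW=p_1W_1+p_2W_2.
\]
The $T$-weight of $x_i$ is $(r_i,q_i-r_i)$. Those of $p_1$ and $p_2$ are $(-1,0)$ and $(0,-1)$. None of these is proportional to $\theta:=(1,1)$, so $\theta$ and $-\theta$ are generic.

We first locate the critical points $(x,p)$ of $\tW$ with $p\neq0$. If $p_1p_2\neq0$, we may move $p$ to $(1,1)$, so $x=0$. Suppose $p_1\neq0$ and $p_2=0$, so that $dW_1(x)=0$. We claim that $x_+=0$. If not, let $\mu>\frac12$ be the maximum of $r_i/q_i$ over the nonzero coordinates of $x$. The critical locus of $W_1$ is closed and is stable under $\exp(s(r-\mu q))$. Letting $s\to+\infty$, we find a critical point $x'\neq0$ of $W_1$ with $x'_-=0$. Since $W_2\in(x_-)^2$, we also have $dW_2(x')=0$. So $x'$ is a critical point of $W$, which is a contradiction.

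At a critical point with $p_1\neq0$ and $p_2=0$, every nonzero coordinate therefore has a weight $(a,b)$ with $a<b$. Such a point lies in neither $U_\theta$ nor $U_{-\theta}$. The same holds with $p_1$ and $p_2$ exchanged. Next, points with $p=0$ are not in $U_{-\theta}$, and points with $x=0$ are not in $U_\theta$. We conclude that:
\begin{itemize}
\item the critical points in $U_{-\theta}$ lie in its open subset $\{p_1p_2\neq0\}$;
\item the critical points in $U_\theta$ have $p=0$, so they lie in its open subset $U\times\A^2$, where $U:=\{x_+\neq0,\ x_-\neq0\}$.
\end{itemize}
As $U\times\A^2$ has no critical point with $p\neq0$, the scheme $Z:=\{W_1=W_2=0\}\subseteq U$ is smooth of codimension two.

The vector $(q,0)-(r^1,-e_1)-(r^2,-e_2)$ defines a subgroup $\gm\subseteq\tG$ that scales $(p_1,p_2)$ and fixes $x$. The character $\chi$ is the identity on this subgroup, so $\tG=H\times\gm$ with $H=\ker\chi=G\cdot T$. Hence
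\begin{align*}
\D(W,G)&\cong\D[U_{-\theta},\tG,\tW]&&\text{by Lemma~\ref{lem: slice}(a), Proposition~\ref{prop: standard}(a)}\\
&\cong\D[U_\theta,\tG,\tW]&&\text{by Theorem~\ref{thm: VGIT}}\\
&\cong\Db([Z/H])&&\text{by Proposition~\ref{prop: standard}(a),(c).}
\end{align*}
The weights of the $x_i$ lie in an open half-plane, so $[U/H]$ is a toric Deligne--Mumford stack with projective coarse space. Now apply Lemma~\ref{lem: McKay}.
\end{proof}

\begin{corollary}\label{cor: list II}
If the weights are in list $\mathrm{(II)}$, then $(W,G)$ is geometric.
\end{corollary}

\begin{proof}
For each weight system we name the variables of $W'$ in order, give a vector $r$ whose last entry belongs to $z$, and list all monomials that can occur in $W$.
\begin{itemize}
\item For $(3,3,4,4,4;12)$, with variables $y_1,y_2,t_1,t_2,t_3$, take
\[
r=\left(\tfrac14,\tfrac14,0,0,0,\tfrac12\right).
\]
Then $W_1$ is $z^2$ plus a quartic in the $y_i$, and $W_2$ is a cubic in the $t_i$.
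\item For $(9,6,5,8,8;24)$, with variables $x,y,w,t_1,t_2$, take
\[
r=\left(\tfrac38,\tfrac14,-\tfrac18,0,0,\tfrac12\right).
\]
Then $W_1$ involves $z^2,x^2y,y^4$, and $W_2$ involves $xw^3,yw^2t_i,t_it_jt_k$.
\item For $(14,8,9,11,12;36)$, with variables $x,y,w,v,t$, take
\[
r=\left(\tfrac12,0,\tfrac14,-\tfrac14,0,\tfrac12\right).
\]
Then $W_1$ involves $z^2,x^2y,w^4$, and $W_2$ involves $xv^2,y^2wv,y^3t,t^3$.
\item For $(18,12,11,15,16;48)$, with variables $x,y,w,v,t$, take
\[
r=\left(\tfrac38,\tfrac14,\tfrac1{16},-\tfrac3{16},0,\tfrac12\right).
\]
Then $W_1$ involves $z^2,x^2y,y^4$, and $W_2$ involves $xv^2,w^3v,t^3$.
\end{itemize}
In every case $\ee(r)=J^9$. The variables $x_+$ are $(y_1,y_2,z)$, $(x,y,z)$, $(x,w,z)$ and $(x,y,z)$ respectively. So $r$ is a splitting.
\end{proof}

\subsection{The Cubic Case}

\begin{lemma}\label{lem: age three}
Let $W$ be a cubic form. Suppose $u\in([0,1]\cap\Q)^6$ satisfies $\ee(u)\in G$, $\sum u_i=3$, and $u_i\neq\frac12$ for all $i$. Suppose that no monomial of $W$ has $u$-degree $0$ or $3$, which is automatic if $0<u_i<1$ for all $i$. Then $u-q$ is a splitting.
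\end{lemma}

\begin{proof}
Put $r=u-q$. Then $r_i-q_i/2=u_i-\frac12$, so Definition~\ref{def: splitting}(a) holds. Each monomial of $W$ has $u$-degree $2$ or $1$, that is, $r$-degree $1$ or $0$. If three numbers in $[0,1]\setminus\{\frac12\}$ add up to $2$, then at least two exceed $\frac12$. If they add up to $1$, then at least two are less than $\frac12$. This gives (b).
\end{proof}

\begin{theorem}\label{thm: cubic}
If $W$ is a cubic form and $G\neq\langle J\rangle$, then $(W,G)$ is geometric.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: splitting}, it suffices to find $u$ as in Lemma~\ref{lem: age three}, in some coordinates that diagonalize $G$.

For $g\in G$, let $m(\zeta)$ be the multiplicity of the eigenvalue $\zeta$. On the $\zeta$-eigenspace, only the derivatives of $W$ in directions with eigenvalue $\zeta^{-2}$ can be nonzero. Hence $m(\zeta)\leq m(\zeta^{-2})$. If $g$ has odd order, it follows that $m$ is constant on the orbits of the permutation $\zeta\mapsto\zeta^{-2}$. An orbit of eigenvalues has length at most $6$, so the order of each eigenvalue divides $9$, $15$, $33$ or $63$.

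First suppose that $G$ contains an element $g$ of prime order $\ell\neq3$. If $\ell=2$, then $m(-1)$ is even and at most $m(1)$, so it equals $2$. If $\ell$ is odd, then $\ell\in\{5,7,11\}$, and the orbits of primitive $\ell$-th roots have length $4$, $6$ and $5$ respectively. After replacing $g$ by a power and reordering the variables, we have $g=\ee(v)$, where $v$ is one of
\[
\tfrac12(0,0,0,0,1,1),\quad\tfrac15(0,0,1,2,3,4),\quad\tfrac17(1,2,3,4,5,6),\quad\tfrac1{11}(0,1,3,4,5,9).
\]
Let $u_i$ be the fractional part of $v_i+\frac13$. Then $\ee(u)=Jg$, no $u_i$ equals $0$ or $\frac12$, and in all four cases
\[
\sum u_i=2+\sum v_i-\#\{i\mid v_i>\tfrac23\}=3.
\]

Now suppose that $G$ is a $3$-group. Put $\omega=e^{2\pi i/3}$. Let $g\notin\langle J\rangle$ have order three. As $\det g=1$, the multiplicities of $1,\omega,\omega^2$ are a permutation of
\[
(3,3,0),\qquad(4,1,1)\qquad\text{or}\qquad(2,2,2).
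\]
We call this the type of $g$. If $G$ has an element of type $(3,3,0)$, multiply it by a power of $J$ and take $u=\frac13(1,1,1,2,2,2)$. So assume there is no such element.

Then $G$ has exponent three. Indeed, suppose $g$ has order nine. The primitive ninth roots of unity form two orbits of length three, which consist of the cube roots of $\omega$ and of $\omega^2$. Neither orbit occurs twice, since $\det g=1$. So $g^3$ has type $(3,3,0)$, contrary to our assumption.

We may now regard $G$ as a subspace of $\mathbb F_3^6$ that contains $(1,\ldots,1)$ and is orthogonal to it. The form $\sum v_i^2$ descends to $G/\langle J\rangle$. It takes the value $2$ on type $(4,1,1)$ and the value $1$ on type $(2,2,2)$. It is therefore anisotropic, and $G/\langle J\rangle$ has dimension one or two.

We claim that some $g\in G$ has an eigenspace $F$, of dimension $2$ or $4$, on which $G$ acts by scalars. This is clear if $G/\langle J\rangle$ has dimension one. An anisotropic plane over $\mathbb F_3$ has an orthogonal basis consisting of two vectors on which the form is $2$. These lift to vectors with just two nonzero entries, $1$ and $-1$. By orthogonality, their supports are disjoint. Take $g$ to be their sum and $F$ to be the span of the two remaining coordinates.

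After multiplying $g$ by a power of $J$, we may assume that $F$ is its fixed space. Then $W|_F$ has an isolated critical point. So it is a binary cubic with distinct roots, or it defines a smooth cubic surface. Choosing two roots or two skew lines, we can write $F=F'\oplus F''$, where the summands have equal dimension and $W$ vanishes on both. Take coordinates adapted to this decomposition; the group $G$ stays diagonal. Let $u$ be $0$ on $F'$ and $1$ on $F''$, and let it be $\frac13$ and $\frac23$ on the $\omega$- and $\omega^2$-eigenspaces of $g$. These two eigenspaces have equal dimension, so $\sum u_i=3$. Thus Lemma~\ref{lem: age three} applies.
\end{proof}

\begin{remark}
If $G$ is generated by $J$ and an involution, the construction yields a complete intersection of bidegrees $(3,0)$ and $(1,2)$ in $\PP^3\times\PP^1$. This is the case studied in \cite{FFM25}.
\end{remark}

\subsection{Families of Quadrics}

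\begin{proposition}\label{prop: quadric}
Suppose that $W=z^2+W'(x_1,x_2,y_1,y_2,y_3)$, where $W'$ has total degree at most two in $x_1,x_2$. Then $(W,G)$ is twisted geometric.
\end{proposition}

\begin{proof}
Write $W'=A+B+C$, where $A,B,C$ are homogeneous of degrees $2,1,0$ in $x=(x_1,x_2)$. Let $r$ be obtained from $2q$ by subtracting $1$ from the entries at $x_1$, $x_2$ and $z$. Then $\ee(r)=J^2$, the vector $r$ is admissible, and
\[
\tW=z^2+A+pB+p^2C
\]
is a quadratic form in $(x_1,x_2,z,p)$ with coefficients depending on $y$. By Lemma~\ref{lem: pointer}, the entries of $r$ at $x_1,x_2$ are negative. Hence
\[
U_-=\{(x,p)\neq0\},\qquad U_+=\{y\neq0\}.
\]
The vector $\rho:=(2q,0)-(r,-1)$ defines a subgroup $\gm\subseteq\tG$ that scales $(x,z,p)$ and fixes $y$.

We claim that $\tW$ has no critical point with $p=0$ and $x\neq0$. Given one, let $-c<0$ be the least entry of $r$ at a nonzero $x_i$. Flow by $\exp(s((r,-1)+c\rho))$ and let $s\to-\infty$. The limit is a critical point with $x\neq0$ and $y=z=p=0$, so $dA$ vanishes at $(x,0)$. Since $W'\in\m^3$, the polynomials $B$ and $C$ lie in $(y_1,y_2,y_3)^2$. Thus $(x,0)$ is a nonzero critical point of $W'$, which is impossible. By Lemma~\ref{lem: slice}(a), Proposition~\ref{prop: standard}(a) and Theorem~\ref{thm: VGIT}, we obtain
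\[
\D(W,G)\cong\D[U_-,\tG,\tW]\cong\D[U_+,\tG,\tW].
\]

Let $H\subseteq\tG$ be the subgroup fixing $z$. It preserves $\tW$, its identity component is $T$, and $\tG=H\times\gm$. The stack $\mathcal B:=[(\A^3\setminus0)/H]$ is a smooth proper Deligne--Mumford surface with projective coarse space $\pi:\mathcal B\to\bar B$. By Proposition~\ref{prop: standard}(d),
\[
\D(W,G)\cong\Db(\mathcal B,\Cl_0).
\]

Choose a sum of line bundles $P$ on $\mathcal B$ whose fiber at each point contains every character of the stabilizer. Then coherent $\Cl_0$-modules are equivalent to coherent modules over the finite $\mathcal O_{\bar B}$-algebra
\[
\mathcal A:=\pi_*\mathcal End_{\Cl_0}(P\otimes\Cl_0).
\]
The Serre functor of $\Db(\bar B,\mathcal A)$ is $[2]$. So a simple $\mathcal A$-module $M$ satisfies $\Ext^2(M,M)\neq0$ and $\Ext^i(M,-)=0$ for $i>2$. As $M$ is supported at a point, these groups can be computed locally. Over each affine open set, all simple $\mathcal A$-modules thus have projective dimension two, so $\mathcal A$ is homologically homogeneous. Such an algebra is a product of prime algebras, each a tame order over its center, which is normal \cite{BH84, SV08}. By Lemma~\ref{lem: indecomposable}, the relative spectrum $\bar S$ of the center of $\mathcal A$ is connected. Hence $\mathcal A$ is a tame order of global dimension two on the normal projective surface $\bar S$.

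By the main theorem of \cite{FIOS22}, which builds on \cite{RV89}, the coherent modules over such an order are equivalent to the twisted coherent sheaves on a smooth Deligne--Mumford stack with trivial generic stabilizer and coarse space $\bar S$. Now apply Lemma~\ref{lem: McKay}.
\end{proof}

\begin{corollary}\label{cor: list III}
If the weights are in list $\mathrm{(III)}$, then $(W,G)$ is twisted geometric.
\end{corollary}

\begin{proof}
Call the variables $x,y,w,t_1,t_2,z$, with weights $\frac1{12}(5,2,3,4,4,6)$. Let $f(t_1,t_2)$ be the restriction of $W$ to the $t$-plane. Only the derivatives in $t_1,t_2$ can be nonzero on that plane, so the cubic $f$ has distinct roots. If $G$ fixes a root, we can choose diagonal coordinates in which $t_1^3$ does not occur. Then $W'$ has degree at most two in $x,t_1$, and Proposition~\ref{prop: quadric} applies.

Otherwise, some $g\in G$ whose order is a power of three permutes the roots cyclically. After scaling, $f=t_1^3+t_2^3$. Since no coordinate axis is critical, $W$ contains $z^2$, $w^4$, $x^2y$, and one of $y^6$, $y^4t_1$, $y^4t_2$. So $g$ fixes $z$ and $w$, and multiplies $y$ by a cube root of unity. Multiplying by a power of $J^4$, we may assume that $g$ fixes $y$, and hence $x$. As $\det g=1$, it acts on $t_1,t_2$ by the two primitive cube roots of unity. Therefore
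\[
W=W_0(x,y,w,z)+t_1^3+t_2^3+c\,t_1t_2y^2
\]
for some $c\in\CC$, where $W_0$ has an isolated critical point.

Let $r^1$ and $r^2$ have entries $(\frac23,\frac13)$ and $(\frac13,\frac23)$ at $(t_1,t_2)$, and zeros elsewhere. They are admissible, and
\[
\tW=W_0+p_1^2p_2t_1^3+p_1p_2^2t_2^3+c\,p_1p_2t_1t_2y^2.
\]
This is the standard GIT presentation of the $A_2$ singularity, multiplied by $\A^4$. One chamber has semistable locus $\{p_1p_2\neq0\}$. Another gives the minimal resolution, on which the divisors of $t_1,p_1,p_2,t_2$ form a chain in this order. There, along $t_1=0$, we have $\partial_{p_1}\tW=p_2^2t_2^3\neq0$, and similarly along $t_2=0$. So the critical locus lies in the chart $\{t_1t_2\neq0\}$. The torus $T$ acts simply transitively on the nonzero values of $t_1,t_2$, and
\[
W^\flat=W_0+p_1p_2(p_1+p_2+cy^2),
\]
where $p_1$ and $p_2$ have weight $\frac13$.

A critical point of $W^\flat$ with $p_1p_2\neq0$ would give a nonzero critical point of $W$. At a critical point with $p_1p_2=0$ we have $dW_0=0$, so $x=y=w=z=0$, and then $p_1=p_2=0$. By Theorem~\ref{thm: VGIT}, Proposition~\ref{prop: standard}(a) and Lemma~\ref{lem: slice}, we get $\D(W,G)\cong\D(W^\flat,G^\flat)$. Proposition~\ref{prop: quadric} applies to $W^\flat$ with the variables $x,p_1$.
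\end{proof}

\subsection{Removing the Square}

Suppose the weights are in list (I). Then $d/2$ is odd, and exactly one $a_i$ is odd. Let $t$ be the corresponding variable, and let $w=(w_1,\ldots,w_4)$ be the other variables of $W'$. The element $J^{d/2}$ changes the signs of $z$ and $t$ and fixes $w$. Hence
\[
W=z^2+F(t^2,w)
\]
for a polynomial $F(p,w)$.

\begin{lemma}\label{lem: square}
Let $W^\flat:=pz^2+F(p,w)$. There is a Landau--Ginzburg orbifold $(W^\flat,G^\flat)$ of central charge two with $|G^\flat|=|G|/2$ and
\[
\D(W,G)\cong\D(W^\flat,G^\flat).
\]
\end{lemma}

\begin{proof}
Let $r$ have entries $\frac12$ at $z$ and $t$, and zeros elsewhere. It is admissible, and
\[
\tW=pz^2+F(pt^2,w),\qquad U_-=\{p\neq0\},\qquad U_+=\{(z,t)\neq0\}.
\]
At a point of $U_+$ with $t=0$, we have $\partial_p\tW=z^2\neq0$. So the critical locus in $U_+$ lies in $\{t\neq0\}$. The torus $T$ acts on $(z,t,p)$ with weights $(1,1,-2)$. Setting $t=1$ gives $W^\flat$, in which $p$ and $z$ have the positive weights $2q_t$ and $\frac12-q_t$.

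We check that the origin is the only critical point of $W^\flat$. If $p\neq0$ at a critical point, then $z=0$ and $dF=0$. This gives a critical point of $W$ with $t=\sqrt p\neq0$, which is impossible. If $p=0$, then $\partial_wF(0,w)=0$, so $W$ is critical at $(z,t,w)=(0,0,w)$ and $w=0$. Then $z^2=-\partial_pF(0,0)=0$, because $W'\in\m^3$. The result now follows from Theorem~\ref{thm: VGIT}, Proposition~\ref{prop: standard}(a) and Lemma~\ref{lem: slice}.
\end{proof}

\begin{corollary}\label{cor: list I}
If the weights are in list $\mathrm{(I)}$, then $(W,G)$ is twisted geometric.
\end{corollary}

\begin{proof}
Suppose first that $d>6$. Then $q_t>\frac14$, so $F=pA(w)+C(w)$. The $t$-axis is not critical for $W$, so $A$ has a linear term, say in $w_1$. Replace $w_1$ by the semi-invariant coordinate $v:=z^2+A$. Then
\[
W^\flat=(p+C_1)v+C_0(z,w_2,w_3,w_4),
\]
where $C_1$ does not involve $p$ and $C_0\in\m^3$. Take $p+C_1$ as a coordinate and remove the first summand by Proposition~\ref{prop: standard}(b). The group still acts faithfully, because $v$ has the character of $z^2$ and $pv$ has the character of $C_0$. We are left with a reduced orbifold of central charge two in four variables. It is geometric by \S\ref{subsec: four}.

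Now let $d=6$. Then $F$ and $W^\flat$ are cubic forms. If $G\neq\langle J\rangle$, then $|G^\flat|>3$ and Theorem~\ref{thm: cubic} applies. If $G=\langle J\rangle$, then $G$ acts on $w$ by scalars. The cubic surface $F(0,w)=0$ contains a line, which we may take to be $w_3=w_4=0$. Then $W'$ has degree at most two in $w_1,w_2$, and Proposition~\ref{prop: quadric} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
We go through the cases of Lemma~\ref{lem: weights}. Case (a) is \S\ref{subsec: four}. Case (b) is Theorem~\ref{thm: cubic}, which gives $\alpha=0$. In case (c), $W'$ has degree at most two in the two variables of weight greater than $\frac13$, so Proposition~\ref{prop: quadric} applies. The three lists in case (d) are covered by Corollaries~\ref{cor: list I}, \ref{cor: list II} and~\ref{cor: list III}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: weighted}]
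By \cite{Orl09}, the Kuznetsov component of the hypersurface stack $\{W=0\}$ is $\D(W,\langle J\rangle)$. For $X_{12}$, use the splitting in Corollary~\ref{cor: list II}. Here $H=T$, and $[Z/H]$ is the product of a smooth quartic curve in $\PP(1,1,2)$ and a smooth plane cubic.

For $X_6$, Lemma~\ref{lem: square} gives $|G^\flat|=3$. So the category is the Kuznetsov component of the smooth cubic $pz^2+F(p,w)=0$, which has an Eckardt point at $p=w=0$. By Theorem~\ref{main}, it is also $\Db(S,\alpha)$. The Kuznetsov component of a cubic fourfold has no Hochschild homology in odd degrees, so $S$ is a K3 surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: cubic}]
Let $W$ define $X$, and let $\Gamma\subseteq\operatorname{GL}_6$ be the preimage of $H$. It is generated by the scalars and one element of finite order, so it is diagonalizable. The space $H^{3,1}(X)$ is spanned by the residue of $\Omega/W^2$, where $\Omega$ is the Euler form on $\PP^5$. Hence $H$ is symplectic exactly when $\det=\chi^2$ on $\Gamma$. Thus $G:=\ker\chi$ lies in $\SL_6$, and $G/\langle J\rangle\cong H$ is nontrivial. By the equivariant form of Orlov's theorem \cite{Orl09, BFK14}, the equivariant Kuznetsov component is $\D(W,G)$. Apply Theorem~\ref{thm: cubic}.
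\end{proof}

\end{document}
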